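\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[DIV=13]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Prof}{\mathcal{H}}

\title{Asynchronous $k$-Nearest-Neighbor Systems:\\ Almost Sure Convergence Fails for the Mean\\ and Holds for the Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study opinion formation on the line when an activated agent aggregates the $k$ opinions closest to its own. For the mean, Rossi and Frasca proved that $n<2k$ agents converge almost surely under uniform random activation. The question of convergence for $n\ge 2k$ was left open.

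We answer it in the negative. For every sufficiently large $k$ and every $n\ge 12k$, there is an open set of initial states from which no sequence of updates reaches an equilibrium. Ten agents oscillate with non-vanishing amplitude whenever all agents keep being activated. Thus, random activation fails to converge with probability $1$, and no other fair scheduler can do better.

For the median, we prove the opposite. From a state with $\ell$ distinct opinions, every asynchronous sequence reaches an equilibrium after $\Oh(n^2\ell^2/k)$ opinion changes. This proof adapts the analysis of unit crossings and propagated thresholds that Hoefer, Koglin, Lindner, and Schramek developed for ordinal Hegselmann-Krause systems.
\end{abstract}

\section{Introduction}

People revise their views by listening to others, and they tend to listen to those who already think alike. Models of opinion formation describe this selective exposure by local update rules. The first question about any such rule is whether opinions settle. If they do not, the equilibria of the model say little about its long-run behavior.

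In a Hegselmann-Krause system (HKS)~\cite{HK}, an agent averages all opinions within a fixed distance of its own, however many there are. Attention is limited, however, and a recommender system shows its user a fixed number of similar items. This motivates the \emph{$k$-nearest-neighbor} model, in which an agent averages the $k$ closest opinions, however far away they are. Interactions of this kind have also been observed in bird flocks~\cite{Ballerini}. They entered opinion dynamics in~\cite{Aydogdu}.

Rossi and Frasca~\cite{RF} introduced the asynchronous version, where a uniformly random agent updates in each step. They proved almost sure convergence to consensus for $n<2k$. Their simulations with larger $n$ also approach equilibria, which may or may not consist of separate clusters. A general convergence theorem has been missing. The obstacle is that influence is not mutual: $j$ can be among the nearest neighbors of $i$ while $i$ is not among those of $j$.

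\paragraph{Contribution and Outline.}
Our main result, Theorem~\ref{thm:mean}, shows that there is no such theorem. For all large $k$ and all $n\ge 12k$, we construct an open set of initial states from which the dynamics fail to converge under \emph{every} fair activation sequence. This includes the random process of Rossi and Frasca, with probability $1$. For large $k$, their condition $n<2k$ is therefore optimal up to a constant factor, even if one asks only for convergence and not for consensus.

A periodic orbit for one particular schedule would not prove this. Random activation eventually tries every finite update pattern, and it can leave such an orbit. Ordinal HKS illustrate the difference: some of them admit cycles, but all of them converge almost surely~\cite{HKLS}. We need a set of states that contains no equilibrium and that no sequence of updates can leave.

Our approach to the median comes from the analysis of ordinal HKS by Hoefer, Koglin, Lindner, and Schramek~\cite{HKLS}. They split an update into crossings of unit cuts. The direction of each crossing is controlled by a monotone comparison that links cuts one confidence length apart. These links form disjoint chains. By iterating an increasing map, they propagate thresholds along each chain and obtain an integer potential of polynomial size.

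We exchange the roles of opinions and ranks, since the confidence length of a nearest-neighbor system is measured in ranks. After the definitions in Section~\ref{sec:model}, we treat ordinal aggregation in Section~\ref{sec:ordinal}. For the median, the comparisons again form chains, and propagated thresholds give a worst-case convergence time of $\Oh(n^2\ell^2/k)$. Section~\ref{sec:mean} treats the mean, where the comparisons need not form chains. We close them into a cycle through three groups of agents, in which the load of one group decides the crossings of the next. Here we use a construction tool that resembles threshold propagation. It yields two chains of auxiliary agents that hold the cycle in place.

\paragraph{Related Work.}
The closest work is~\cite{RF}. We are not aware of an earlier result that decides almost sure convergence for general $n$ and $k$. A continuous-time version of the model is studied in~\cite{CFR,CFPR}, with convergence results in special cases such as a single neighbor. These papers and~\cite{RF} also exhibit equilibria that are not clustered. Such examples restrict the form of possible limits, but they do not show that a limit can fail to exist.

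The synchronous HKS on the line converges in $\Oh(n^3)$ rounds~\cite{BBCN}. With heterogeneous bounds, influence is again not mutual. Etesami and Touri~\cite{ET} recently found a periodic orbit of this synchronous model, and Hegarty, Ognissanti, and Wedin~\cite{HOW} showed non-convergence for bounded influence. Those examples rely on agents with different parameters. In our setting all agents follow the same rule. Moving points to the median of their nearest neighbors is also used for clustering~\cite{WQZ}.

Besides~\cite{HKLS}, we borrow two classical ideas. Our potential counts sign changes relative to a family of lines. Sign changes serve as Lyapunov functions for parabolic equations and tridiagonal systems~\cite{Matano,Smillie}, and van Leeuwen and Schoone~\cite{vLS} count crossings with lines to bound the time for untangling a tour. Our three groups wait for each other like the stages of a speed-independent circuit~\cite{MB}.

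\section{Model and Notation}\label{sec:model}

\paragraph{Nearest-Neighbor Systems.}
Let $2\le k\le n$. At time $t\ge1$, agent $i\in[n]$ holds an opinion $x_t(i)\in\R$, and the vector $x_t$ is the \emph{state}. The \emph{neighborhood} of $i$ consists of $k$ agents $j$ with the smallest values of $|x_t(j)-x_t(i)|$, where $j=i$ is allowed. Unless stated otherwise, ties are broken arbitrarily. An \emph{update} replaces the opinion of $i$ by an aggregate of the $k$ opinions in its neighborhood. An agent is \emph{stable} if its update does not change its opinion. A state is an \emph{equilibrium} if all agents are stable.

An \emph{activation sequence} is a sequence of non-empty sets $S_1,S_2,\ldots\subseteq[n]$. In step $t$, the agents in $S_t$ update simultaneously. The sequence is \emph{asynchronous} if all $S_t$ are singletons, and \emph{fair} if each agent is activated infinitely often. Under \emph{random activation}, each $S_t$ consists of one agent drawn independently and uniformly. This sequence is fair with probability $1$.

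\paragraph{Aggregation Functions.}
A \emph{mean system} uses the arithmetic mean. With random activation and ties broken by agent index, this is the model of~\cite{RF}. An \emph{ordinal system} selects the $f$-th smallest of the $k$ opinions, for some $f\in[k]$. It is a \emph{median system} if $f\in\{\lfloor (k+1)/2\rfloor,\lceil (k+1)/2\rceil\}$. In an ordinal system, all opinions remain among the distinct initial values $\chi_1<\dots<\chi_\ell$.

\paragraph{Windows and Thresholds.}
Let $y_1\le\dots\le y_n$ be the sorted opinions of a state. We set $y_j=-\infty$ for $j\le0$ and $y_j=+\infty$ for $j>n$. \emph{Window} $s$ is the list $y_s,\dots,y_{s+k-1}$. Passing from window $s$ to window $s+1$ exchanges $y_s$ for $y_{s+k}$. We call $(y_s+y_{s+k})/2$ the \emph{threshold} between these windows. Thresholds are non-decreasing in $s$.

\begin{observation}\label{obs:window}
The opinions in the neighborhood of an agent with opinion $x$ form a window $s$ with $y_s\le x\le y_{s+k-1}$ and
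\[
 y_{s-1}+y_{s+k-1}\;\le\;2x\;\le\;y_s+y_{s+k}.
\]
\end{observation}

Indeed, the $k$ closest values form a contiguous block that contains $x$. The two inequalities say that the values just outside the block are no closer to $x$ than the opposite ends of the block.

\section{Ordinal Aggregation}\label{sec:ordinal}

\subsection{Best-Case and Average-Case Convergence}

We first record that ordinal systems can always escape from cycles. The argument is that of~\cite[Theorem~1]{HKLS}.

\begin{proposition}\label{prop:weak}
Consider an ordinal system in which ties between equally distant opinions are broken in favor of the smaller one. From every state, at most $(k-1)(\ell-1)$ asynchronous updates lead to an equilibrium. Under random activation, an equilibrium is reached almost surely.
\end{proposition}

\begin{proof}
Let an agent with opinion $x$ have target $w\ne x$. All agents at $x$ see the same multiset $X$ of opinions. There are fewer than $k$ of them, since otherwise $w=x$. Suppose one of them moves to $w$. Since $w\in X$, the others now see $X$ with one copy of $x$ replaced by $w$. The $f$-th smallest element of this multiset is still $w$. Hence, at most $k-1$ updates eliminate the value $x$. This can happen at most $\ell-1$ times. The last claim follows because there are only finitely many states.
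\end{proof}

\subsection{Potential Function and Worst-Case Convergence}

For the median, the order of activation and the tie-breaking rule are irrelevant for convergence.

\begin{theorem}\label{thm:median}
In every asynchronous median system, at most $\Oh(n^2\ell^2/k)$ updates change an opinion.
\end{theorem}

Let $g=\lfloor k/2\rfloor$. As in~\cite{HKLS}, we split an update into \emph{unit steps}, in which the moving agent crosses from one value $\chi_v$ to an adjacent value. A unit step changes exactly one entry of the sorted vector. We start by showing that its direction is controlled by the two entries at rank distance $g$.

\begin{lemma}\label{lem:cross}
Let $y$ be the sorted vector immediately before a unit step.
\begin{enumerate}
\item If the step raises $y_j$ from $\chi_v$ to $\chi_{v+1}$, then $j+g\le n$ and $y_{j-g}+y_{j+g}\le 2\chi_v$.
\item If the step lowers $y_j$ from $\chi_{v+1}$ to $\chi_v$, then $j-g\ge 1$ and $y_{j-g}+y_{j+g}\ge 2\chi_{v+1}$.
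\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first statement. Let $y'$ be the sorted vector before the entire update. Suppose the agent starts at $x\le\chi_v$ and uses window $s$. Its target is $y'_{s+f-1}>\chi_v$. The index $j$ is the number of agents with opinion at most $\chi_v$, both in $y$ and in $y'$. Since $f\le g+1$, we get $j\le s+g-1$. Therefore,
\[
 j-g\le s-1\qquad\text{and}\qquad j+g\le s+k-1\le n .
\]
As $y'_s\le x$, the earlier unit steps of this update changed only entries with indices in $\{s,\dots,j\}$. Thus, $y$ and $y'$ agree at $j-g$ and at $j+g$. Observation~\ref{obs:window} gives
$y_{j-g}+y_{j+g}\le y'_{s-1}+y'_{s+k-1}\le 2x\le 2\chi_v$.
\end{proof}

The ranks thus decompose into $g$ chains, one for each residue modulo $g$. Along a chain, we propagate thresholds by the rule $\tau_{i+1}=2\tau_i-\tau_{i-1}$, which is the case of equality in the lemma.

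\begin{proof}[Proof of Theorem~\ref{thm:median}]
Fix a residue, and let $\xi_1,\dots,\xi_N$ be the entries of $y$ with that residue, in order. By Lemma~\ref{lem:cross}, $\xi_1$ never decreases and $\xi_N$ never increases. These two entries make at most $2\ell$ unit steps.

For $1<i_0<N$ and $p,q\in[\ell]$, consider the progression $\tau_i=\chi_q+(i-i_0)(\chi_q-\chi_p)$. It defines two \emph{tests}. The strict test gives index $i\in[N]$ color $1$ if $\xi_i>\tau_i$, and the weak test does so if $\xi_i\ge\tau_i$. All other indices in $[N]$ get color $0$. In both tests, index $0$ has color $0$ and index $N+1$ has color $1$. The \emph{score} of a test is the number of pairs of consecutive indices with different colors. Let $\Phi$ be the sum of the scores of all tests. Then $0\le\Phi\le 2N\ell^2(N+1)$.

We claim that no unit step lowers a score. Suppose $\xi_i$ rises from $\chi_v$ to $\chi_{v+1}$, so $i<N$. The score can drop only if the color of $i$ changes from $0$ to $1$ while both adjacent indices have color $1$. In particular, $i>1$. For a strict test, we obtain $\xi_{i-1}+\xi_{i+1}>2\tau_i\ge2\chi_v$. For a weak test, we obtain $\xi_{i-1}+\xi_{i+1}\ge2\tau_i>2\chi_v$. Both contradict Lemma~\ref{lem:cross}. Downward steps are symmetric.

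Now consider a unit step of $\xi_i$ with $1<i<N$. Take the progression with $\tau_{i-1}=\xi_{i-1}$ and $\tau_i=\xi_i$ before the step. If the step goes up, Lemma~\ref{lem:cross} gives $\xi_{i+1}\le\tau_{i+1}$. The colors of $i-1,i,i+1$ in the strict test then change from $0,0,0$ to $0,1,0$. If it goes down, we have $\xi_{i+1}\ge\tau_{i+1}$, and the colors in the weak test change from $1,1,1$ to $1,0,1$. In either case, $\Phi$ increases by at least $2$.

Hence, the chain makes at most $N(N+1)\ell^2+2\ell$ unit steps. The chain lengths sum to $n$, and each is at most $n/g+1$. In total, there are at most $n(n/g+2)\ell^2+2g\ell=\Oh(n^2\ell^2/k)$ unit steps. Every opinion change contains at least one of them.
\end{proof}

\section{Mean Aggregation}\label{sec:mean}

The mean changes at every threshold, so an agent no longer reacts to a single pair of ranks. We show that this destroys even the weak guarantee of Proposition~\ref{prop:weak}.

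\begin{theorem}\label{thm:mean}
There is a constant $k_0$ such that for all $k\ge k_0$ and $n\ge12k$, the mean system has a non-empty open set $U\subseteq\R^n$ of initial states with the following properties. For every $x_1\in U$, every activation sequence, and every way of breaking ties,
\begin{enumerate}
\item no state $x_t$ is an equilibrium, and
\item if the sequence is fair, then ten agents $i$ satisfy $\limsup_{t} x_t(i)-\liminf_{t} x_t(i)\ge5$.
\end{enumerate}
\end{theorem}

We first describe a finite process on ten agents that cannot stop. We then introduce \emph{blueprints}, which are integer descriptions of mean systems with large $k$. Finally, we construct a blueprint that runs the finite process.

\subsection{A Cycle of Three Groups}

Consider groups $A$, $B$, and $C$ with $2$, $5$, and $3$ agents, respectively. Each group $G$ has a \emph{driver} $D(G)$, given by $D(A)=B$, $D(B)=C$, and $D(C)=A$. Let $M_G=|D(G)|$. An agent of $G$ occupies a \emph{level} $a\in\{0,\dots,M_G\}$, where $0$ is the \emph{bottom} and $M_G$ is the \emph{top}. The loads $n^\bot(G)$ and $n^\top(G)$ count the agents of $G$ at the bottom and at the top. An activated agent of $G$ moves from level $a$ to level
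\begin{equation}\label{eq:ring}
 \begin{cases}
  a+1 & \text{if } a<n^\bot(D(G)),\\
  a-1 & \text{if } a>M_G-n^\top(D(G)),\\
  a   & \text{otherwise.}
 \end{cases}
\end{equation}
The first two cases exclude each other. An agent can leave the bottom only if \emph{some} agent of its driver is at the bottom. It can enter the top only if \emph{all} of them are. This forces the groups to wait for their slowest members.

\begin{lemma}\label{lem:ring}
Start with $A$ and $B$ at the bottom and $C$ at the top. Under every activation sequence, each configuration contains an agent that would move if activated. If the sequence is fair, every agent visits both the bottom and the top infinitely often.
\end{lemma}

\begin{proof}
For a group $G$, let $P=D(G)$ and $Q=D(P)$, so that $G=D(Q)$. We say that the process is in \emph{phase} $(G,\uparrow)$ if
\begin{enumerate}
\item[(a)] all agents of $P$ are at the bottom,
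\item[(b)] no agent of $Q$ is at the bottom, and
\item[(c)] some agent of $G$ is not at the top.
\end{enumerate}
Phase $(G,\downarrow)$ is defined by exchanging top and bottom. The process starts in phase $(A,\uparrow)$.

Consider a step in phase $(G,\uparrow)$ with an arbitrary set of activated agents. By (b), no agent of $P$ leaves the bottom. An agent of $Q$ can enter the bottom only from level $1$, which requires $n^\top(G)=M_Q=|G|$. This is excluded by (c). Hence, (a) and (b) hold after the step. By (a), every activated agent of $G$ below the top moves up, and none moves down. If (c) still holds, the phase continues. Otherwise, all of $G$ is at the top, no agent of $P$ is at the top, and $Q$ is not entirely at the bottom. This is phase $(Q,\downarrow)$.

Phases $(G,\downarrow)$ are symmetric. The process is therefore always in some phase, and the agent in (c) would move. Under a fair sequence every phase ends, so the phases
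\[
 (A,\uparrow),\ (C,\downarrow),\ (B,\uparrow),\ (A,\downarrow),\ (C,\uparrow),\ (B,\downarrow)
\]
repeat forever.
\end{proof}

\subsection{Blueprints}

We place roughly $k/3$ agents near each of several equally spaced sites. An agent then sees essentially its own site and the two adjacent ones. Only a bounded number of thresholds lie near each site.

Write $k=3m+u$ with an integer $m$ and $u\in\{-3,-5,-7\}$. A \emph{blueprint} depends on $u$ but not on $m$. Its \emph{sites} form an interval of integers in $[-19,19]$. The two end sites are \emph{walls}, and the others are \emph{inner} sites. Each site $z$ has an integer $\omega_z$, which stands for a population of $m+\omega_z$ agents. Each inner site has finitely many \emph{marked} agents. A \emph{profile} assigns an even integer \emph{height} to each marked agent. All other agents form the \emph{bulk} and have height $0$. We treat the bulk of each site as unlimited in the definitions below.

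For an inner site $z$, the sites $z-1,z,z+1$ hold $k+\Delta_z$ agents, where
\[
 \Delta_z=\omega_{z-1}+\omega_z+\omega_{z+1}-u .
\]
Let $c_z=|\Delta_z|$. The \emph{range} of $z$ is $r_z=1$ if $\Delta_z\ge0$, and $r_z=2$ otherwise. If $r_z=2$, we require that $z-2$ and $z+2$ are inner sites. The blueprint also specifies an integer $b_z\in\{0,\dots,c_z\}$. We define
\begin{equation}\label{eq:kappa}
 \kappa_z=\tfrac32\bigl(\omega_{z+1}-\omega_{z-1}+r_z(2b_z-c_z)\bigr),
 \qquad
 K_z=\begin{cases}\kappa_z&\text{if } r_z=1,\\ \kappa_{z-1}+2\kappa_z+\kappa_{z+1}&\text{if } r_z=2.\end{cases}
\end{equation}
Given a profile, we form two sorted lists $p_1\le\dots\le p_{c_z}$ and $q_1\le\dots\le q_{c_z}$.
\begin{itemize}
\item If $r_z=1$, then $p$ lists the $c_z$ lowest heights at $z-1$, and $q$ the $c_z$ highest at $z+1$.
\item If $r_z=2$, then $p$ lists the $c_z$ highest heights at $z-2$, and $q$ the $c_z$ lowest at $z+2$.
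\end{itemize}
The \emph{thresholds of site $z$} are $\theta_i=(p_i+q_i)/2-K_z$ for $i\in[c_z]$. The \emph{ideal update} moves an agent of site $z$ from height $h$ to height
\begin{equation}\label{eq:ideal}
 2r_z(j-b_z),\qquad\text{where } j=|\{i:\theta_i<h\}| .
\end{equation}
Agents at the walls keep height $0$. A blueprint is \emph{sound} for a finite set $\Prof$ of profiles if the following conditions hold.
\begin{enumerate}
\item[(S1)] In every profile of $\Prof$, no height at a site equals a threshold of that site.
\item[(S2)] Ideal updates of any set of agents map $\Prof$ into $\Prof$ and keep the bulk at height $0$.
\item[(S3)] The two sites next to the walls have no marked agents and satisfy $r_z=c_z=1$. The left one has $b_z=1$, and the right one has $b_z=0$.
\end{enumerate}

To obtain a mean system, we put $m+\omega_z$ agents at each inner site and any number of at least $k$ agents at each wall. We fix real numbers $\delta_z$ such that
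\begin{equation}\label{eq:delta}
 \delta_z-\tfrac12(\delta_{z-1}+\delta_{z+1})=\kappa_z\qquad\text{for all inner sites } z,
\end{equation}
by setting the two leftmost values to $0$ and solving recursively. Then $K_z=\delta_z-\frac12(\delta_{z-r_z}+\delta_{z+r_z})$ for both ranges. Let $\eps_z=(400-z^2)/3200$. These tolerances satisfy
\begin{equation}\label{eq:eps}
 0<\eps_z\le\tfrac18\qquad\text{and}\qquad \tfrac13(\eps_{z-1}+\eps_z+\eps_{z+1})=\eps_z-\tfrac1{4800}.
\end{equation}
A state \emph{represents} a profile if each agent with site $z$ and height $h$ has an opinion at distance less than $\eps_z$ from $kz+\delta_z+h$.

\begin{lemma}\label{lem:sim}
Let a blueprint be sound for $\Prof$, and let $k$ be sufficiently large. Suppose a state represents a profile in $\Prof$, and a set $S$ of agents is activated. Then the next state represents the profile obtained by ideal updates of $S$.
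\end{lemma}

\begin{proof}
Constants in $\Oh(\cdot)$ depend only on the blueprint and on $\Prof$. All opinions at site $z$ equal $kz+\Oh(1)$. An agent at a wall finds its $k$ neighbors in that wall, so it stays in its tolerance interval.

Now consider an agent with opinion $x$ and height $h$ at an inner site $z$. Write $c=c_z$ and $r=r_z$. We first determine its neighborhood, assuming that $z$ is not next to a wall. If $r=1$, the neighborhood consists of the sites $z-1,z,z+1$ without the $j'$ lowest agents of $z-1$ and the $c-j'$ highest agents of $z+1$, for some $j'\in\{0,\dots,c\}$. If $r=2$, it consists of these three sites together with the $c-j'$ highest agents of $z-2$ and the $j'$ lowest agents of $z+2$. In both cases, the $c+1$ candidates are consecutive windows.

If each of several numbers is perturbed by less than $1/8$, then so is each entry of their sorted list. Hence, the $i$-th threshold between the candidate windows is within $1/8$ of
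\[
 kz+\tfrac12(\delta_{z-r}+\delta_{z+r})+\tfrac12(p_i+q_i)=kz+\delta_z+\theta_i .
\]
Moreover, $x$ is within $1/8$ of $kz+\delta_z+h$. Both $h$ and $\theta_i$ are multiples of $1/2$, so (S1) gives $|h-\theta_i|\ge1/2$. By Observation~\ref{obs:window}, $j'$ equals the number $j$ in \eqref{eq:ideal}.

Suppose next that $z+1$ is the right wall. By (S2) and (S3), we have $h=0$, $j=0$, and $\theta_1\ge1/2$. Thus, even the lowest agent at $z-1$ is closer to $x$ than every wall agent. The neighborhood consists of the sites $z-1$ and $z$ and of $m+\omega_{z+1}-1$ wall agents. These are the same numbers per site as in the description above. The left wall is symmetric.

It remains to compute the mean. The neighborhood has $k/3+\Oh(1)$ agents at each of the sites $z-1,z,z+1$, and $\Oh(1)$ agents elsewhere. Only $\Oh(1)$ of its agents have non-zero height. The sum of $z'-z$ over the sites $z'$ of its agents is $\omega_{z+1}-\omega_{z-1}+r(2j-c)$. Therefore, the new opinion is
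\[
 kz+\omega_{z+1}-\omega_{z-1}+r(2j-c)+\tfrac13(\delta_{z-1}+\delta_z+\delta_{z+1})+E,
\]
where $|E|\le\frac13(\eps_{z-1}+\eps_z+\eps_{z+1})+\Oh(1/k)$. By \eqref{eq:delta}, the average of the three $\delta$-values is $\delta_z-\frac23\kappa_z$. By \eqref{eq:kappa}, the new opinion thus equals $kz+\delta_z+2r(j-b_z)+E$. Finally, \eqref{eq:eps} gives $|E|<\eps_z$ for large $k$.
\end{proof}

\subsection{Propagating Thresholds}

The three groups will need auxiliary agents at prescribed heights. These agents follow the same rule as everyone else, so they must be separated by thresholds, which require further auxiliary agents. The next lemma shows that this process can be made to end. Its main ingredient is an increasing map that turns the heights at one site into heights at the next.

\begin{lemma}\label{lem:anchor}
Let $\omega_{z-1}$ and $\omega_z$ be given. Suppose site $z-1$ has finitely many marked agents whose heights vary in a finite set. Suppose site $z$ has marked agents at prescribed non-zero even heights, with $d\ge0$ distinct values. Then we can choose $b_z$ and continue the blueprint to a wall at $z+2d+2$ such that the following holds.

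The sites $z,\dots,z+2d+1$ have range $1$, and the last of them satisfies (S3). For all possible heights at $z-1$, these sites satisfy (S1), and each of their agents keeps its height under an ideal update.
\end{lemma}

\begin{proof}
We begin with three facts about a site $s$ of range $1$. First, we may choose $c_s\ge0$ freely. This determines $\omega_{s+1}$, and by \eqref{eq:kappa},
\begin{equation}\label{eq:shoot}
 \omega_{s+1}=c_s+u-\omega_{s-1}-\omega_s,\qquad
 \kappa_s=3b_s+\tfrac32(u-2\omega_{s-1}-\omega_s).
\end{equation}
Second, let $h_0<h_1<\cdots$ be the distinct heights at $s$, including $0$. Suppose no threshold equals one of them, exactly $b_s+h_0/2$ thresholds lie below $h_0$, and exactly $(h_i-h_{i-1})/2$ thresholds lie in each gap $(h_{i-1},h_i)$. Then all agents at $s$ keep their heights, by \eqref{eq:ideal}. Third, define
\[
 T_s(h)=2\lceil h+\kappa_s\rceil-2 .
\]
This map is strictly increasing on even integers and has even values. An agent of height $T_s(h_i)$ at $s+1$, paired with a bulk agent at $s-1$, produces a threshold in $\{h_i-1,h_i-\frac12\}\subset(h_{i-1},h_i)$.

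We use induction on $d$. Let $h_0<\dots<h_d$ be the distinct heights at $z$, including $0$, and let $\lambda$ be a large integer. Constants in $\Oh(\cdot)$ depend on the given data but not on $\lambda$.

\emph{Site $z$.} Set $b_z=\lambda-h_0/2$ and $c_z=\lambda+(h_d-h_0)/2$. By \eqref{eq:shoot}, we have $\kappa_z=3\lambda+\Oh(1)$ and $\omega_{z+1}=\lambda+\Oh(1)$. For each $i\in[d]$, put $(h_i-h_{i-1})/2$ marked agents at site $z+1$, at height
\[
 h_i'=T_z(h_i)=6\lambda+\Oh(1).
\]
The list $q$ of site $z$ consists of $\lambda$ zeros followed by these heights. The entries of $p$ are $\Oh(1)$, and all but the first $\Oh(1)$ of them are zero. Thus, the first $\lambda$ thresholds equal $-3\lambda+\Oh(1)$ and lie below $h_0$. By the third fact, the others fill the gaps as required.

\emph{Site $z+1$.} Set $b_{z+1}=0$. By \eqref{eq:shoot}, we have $\kappa_{z+1}=-\frac32\lambda+\Oh(1)$. Again, the entries of $p$ are $\Oh(1)$, and all but the first $\Oh(1)$ of them are zero.

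If $d=0$, there are no marked agents at $z+1$. We set $c_{z+1}=1$ and make $z+2$ a wall. The only threshold is $\frac32\lambda+\Oh(1)>0$, and the construction is complete.

If $d\ge1$, set $c_{z+1}=h_d'/2$. For each $i\in\{2,\dots,d\}$, put $(h_i'-h_{i-1}')/2$ marked agents at site $z+2$, at height
\[
 T_{z+1}(h_i')=9\lambda+\Oh(1).
\]
The list $q$ of site $z+1$ starts with $h_1'/2=3\lambda+\Oh(1)$ zeros. The corresponding thresholds equal $\frac32\lambda+\Oh(1)$, so they lie in $(0,h_1')$. By the third fact, the others fill the remaining gaps.

The first gap has been filled without any marked agent at $z+2$. Hence, site $z+2$ has only $d-1$ distinct non-zero heights. We fix a sufficiently large $\lambda$ and apply the induction hypothesis to $z+2$. This does not alter the thresholds of $z$ and $z+1$.
\end{proof}

The definitions are invariant under the reflection that negates sites and heights and replaces $b_z$ by $c_z-b_z$. Thus, the lemma also allows us to continue a blueprint to the left.

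\subsection{The Construction}

\begin{lemma}\label{lem:core}
For each $u\in\{-3,-5,-7\}$, there is a blueprint on the sites $-19,\dots,10$ whose marked agents include the groups $A$, $B$, and $C$. It is sound for a set of profiles that correspond to all assignments of levels to these ten agents. Ideal updates act on the levels by rule \eqref{eq:ring} and leave all other agents in place.
\end{lemma}

\begin{proof}
We choose $\omega_z$ and $b_z$ as in the following table. The other rows follow from the definitions.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
 z        & -1 & 0 & 1 & 2 & 3 & 4\\ \hline
 \omega_z & 8 & 0 & u+4 & 1 & -8 & u+7\\
 b_z      &   & 5 & 0 & 0 & 0 & \\ \hline
 r_z      &   & 1 & 1 & 2 & 1 & \\
 c_z      &   & 12 & 5 & 3 & 0 & \\
 \kappa_z &   & \frac32(u-6) & -6 & -\frac32(u+18) & \frac32(u+6) &
\end{array}
\]
In particular, $K_2=-\frac12(102+3u)$. The groups $A$, $B$, and $C$ live at the sites $0$, $1$, and $2$, respectively. At site $z$, level $a$ corresponds to height $4+2r_za$. We add marked agents with the following fixed heights:
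\begin{align*}
 \text{site $-1$:}\quad & 3u+h \ \text{ for } h=-33,-33,-25,-25,-19,-15,-15,-15,-11,-7,-3,1,\\
 \text{site $0$:}\quad & -10,\ -10,\ -10,\ -6,\ -2,\\
 \text{site $4$:}\quad & -3u-99,\ -3u-99,\ -3u-91 .
\end{align*}
All these heights are even and negative.

Let $\alpha_1\le\alpha_2$, $\beta_1\le\dots\le\beta_5$, and $\gamma_1\le\gamma_2\le\gamma_3$ be the sorted levels in $A$, $B$, and $C$. At site $0$, the list $p$ consists of the twelve marked heights of site $-1$, and $q$ consists of seven zeros and the heights of $B$. At site $1$, the list $p$ consists of the five fixed heights of site $0$, and $q$ consists of two zeros and the heights of $C$. At site $2$, the list $p$ consists of one zero and the heights of $A$, and $q$ consists of the three marked heights of site $4$. This gives the following thresholds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|ll}
 \text{site} & \text{fixed thresholds} & \multicolumn{2}{l}{\text{variable thresholds}}\\ \hline
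 0 & -7.5,\ -7.5,\ -3.5,\ -3.5,\ -0.5,\ 1.5,\ 1.5 & 2i+1.5+\beta_i & (i=1,\dots,5)\\
 1 & 1,\ 1 & 2i+1+2\gamma_i & (i=1,2,3)\\
 2 & 1.5 & 4i-0.5+\alpha_i & (i=1,2)
\end{array}
\]
Site $3$ has no thresholds, so its bulk stays in place. No threshold is an even integer, which proves (S1) for these sites. All variable thresholds are at least $3$. At site $0$, the heights $-10,-6,-2,0$ have $0,2,4,5$ thresholds below them, so they are preserved by \eqref{eq:ideal}. The bulk at sites $1$ and $2$ lies below all thresholds and is preserved as well.

Now consider an agent of a group $G$ at level $a$. All fixed thresholds of its site lie below it. By \eqref{eq:ideal}, its new level is the number of variable thresholds below it. For the following comparison, we extend the heights $4+2r_za$ to all integers $a$. The table shows that the $i$-th variable threshold lies
\begin{itemize}
\item between levels $i-2$ and $i-1$ if the $i$-th lowest agent of $D(G)$ is at the bottom,
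\item between levels $i$ and $i+1$ if that agent is at the top, and
\item between levels $i-1$ and $i$ otherwise.
\end{itemize}
The first case means $i\le n^\bot(D(G))$, and the second means $i>M_G-n^\top(D(G))$. The thresholds with $i<a$ always lie below the agent, and those with $i>a+1$ never do. Threshold $a+1$ lies below it exactly in the first case. Threshold $a$ lies below it except in the second case. This is rule \eqref{eq:ring}.

Finally, we apply Lemma~\ref{lem:anchor} at site $4$, where $d=2$, and its reflection at site $-1$, where $d=8$. The latter application is valid because the agents of $A$ have finitely many possible heights. We obtain walls at $10$ and $-19$. The thresholds of the sites $0,\dots,3$ are not affected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Choose $k_0$ large enough for Lemma~\ref{lem:sim} to apply to the three blueprints of Lemma~\ref{lem:core}. Given $k\ge k_0$, take the blueprint with $u\equiv k\pmod 3$. Its $28$ inner sites hold $28k/3+\Oh(1)$ agents. After increasing $k_0$, this is at most $10k$. For $n\ge12k$, we can thus distribute the remaining agents so that each wall has at least $k$.

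Let $U$ be the set of states that represent the profile with $A$ and $B$ at the bottom and $C$ at the top. It is a non-empty open box. By Lemma~\ref{lem:sim} and induction, every trajectory from $U$ represents a run of the process in Lemma~\ref{lem:ring}. At each time, some agent would change its height by at least $2$, and hence its opinion by more than $2-1/4$. This proves the first claim. In each group, the heights of top and bottom differ by at least $6$. The second claim follows from Lemma~\ref{lem:ring}.
\end{proof}

\begin{corollary}\label{cor:random}
Let $k\ge k_0$ and $n\ge12k$. Under random activation, the mean system fails to converge with probability $1$ from an open set of initial states. If the initial opinions are drawn independently and uniformly from $[0,1]$, it fails to converge with positive probability.
\end{corollary}

\begin{proof}
Random activation is fair almost surely. Updates commute with increasing affine maps, so we can scale and translate the box $U$ into $(0,1)^n$.
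\end{proof}

The theorem does not depend on the convention that an agent counts as its own neighbor. Suppose it averages its $k-1$ nearest other agents instead. If $F$ denotes the mean used above, the new opinion is $F+(F-x)/(k-1)$. At inner sites, this equals $F+\Oh(1/k)$, and the difference is absorbed by the error $E$ in Lemma~\ref{lem:sim}. Wall agents still average within their wall.

\section{Conclusion and Future Work}

Averaging the $k$ nearest opinions need not converge, even on the line and with identical agents. The failure survives small perturbations of the initial state, and neither randomization nor any other fair scheduler removes it. With the median, the comparisons between ranks form chains, and every asynchronous sequence converges after polynomially many opinion changes.

Several questions remain. Our constant $k_0$ is large, and we have not computed it. We do not know the smallest $k$ for which almost sure convergence fails, nor where between $n=2k$ and $n=12k$ the failure begins. The positive probability in Corollary~\ref{cor:random} is tiny, so the result is consistent with the convergence seen in simulations. It would be interesting to know whether random initial states converge with high probability. For ordinal systems, it remains to determine which other ranks $f$ guarantee convergence in the worst case.

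\end{document}
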